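\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\newcommand{\La}{\mathfrak{a}}
\newcommand{\Lb}{\mathfrak{b}}
\newcommand{\Lc}{\mathfrak{c}}
\newcommand{\Ld}{\mathfrak{d}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Lj}{\mathfrak{j}}
\newcommand{\Lm}{\mathfrak{m}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Lq}{\mathfrak{q}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\Lt}{\mathfrak{t}}
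\newcommand{\Lu}{\mathfrak{u}}
\newcommand{\Lz}{\mathfrak{z}}
\newcommand{\Lsl}{\mathfrak{sl}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ra}{\rightarrow}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Post-Lie algebra structures in prime characteristic]{Post-Lie algebra structures on
classical semisimple Lie algebras in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burde and Dekimpe showed that a pair $(\Lg,\Ln)$ of complex Lie algebras has no post-Lie algebra
structure if $\Ln$ is semisimple and $\Lg$ is solvable and unimodular. We prove this for classical
semisimple $\Ln$ in every characteristic $p>3$. Then we remove the solvability assumption.
If $p$ exceeds the Coxeter number of $\Ln$, a post-Lie algebra structure on $(\Lg,\Ln)$ with
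unimodular $\Lg$ forces $\Lg\cong\Ln$. This bound is optimal for every root system: for each prime
$p>3$ not exceeding the Coxeter number we construct a counterexample.
\end{abstract}

\maketitle

\section{Introduction}

Post-Lie algebras go back to Vallette's work on operads \cite{VAL}. Post-Lie algebra structures on
pairs $(\Lg,\Ln)$ were defined in \cite{BDV} in order to describe affine actions on Lie groups.
A basic problem is to decide which $\Lg$ can occur for a semisimple $\Ln$.
Over the complex numbers, Burde and Dekimpe proved that $\Lg$ may be solvable, but
cannot be both solvable and unimodular \cite[Theorem 3.3]{BD}. Later work established
$\Lg\cong\Ln$ for simple $\Ln$ and reductive $\Lg$ \cite{BG}, and for semisimple $\Lg$ and
arbitrary $\Ln$ \cite{BDM1}. For semisimple $\Ln$, the same conclusion was conjectured for
reductive $\Lg$ in \cite[Conjecture 3.5]{BDM1} and for perfect $\Lg$ in \cite{BDM2}.
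These papers rest on Lie's theorem, the Levi decomposition, or Onishchik's results on
factorizations of Lie groups. None of these tools is available in characteristic $p>0$. For abelian
$\Ln$ the modular problem was studied in \cite{BU}, but we know of no earlier modular version of
the theorem of Burde and Dekimpe.

In this article $\Ln$ is a classical semisimple Lie algebra of characteristic $p>3$.
In section $3$ we show that $\Lg$ is never solvable and unimodular, whatever $p$ and the type of
$\Ln$ may be (Theorem \ref{solv}). The difficulty is that a solvable subalgebra need not lie in a
Borel subalgebra. We prove that it does if it takes part in a factorization of $\Ln$
into two solvable subalgebras. The theorem fails for $p=2$, and it fails for non-classical semisimple
Lie algebras. We do not treat $p=3$.

In section $4$ we allow an arbitrary unimodular $\Lg$, and prove that $\Lg\cong\Ln$ if $p$ is larger
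than the Coxeter number $h$ of $\Ln$. In section $5$ we give counterexamples for all
$3<p\le h$. So the characteristics $p\neq 2,3$ in which unimodularity implies $\Lg\cong\Ln$ are
exactly $p=0$ and $p>h$ (Theorem \ref{main}). The case $p=0$, which contains the two conjectures
above, is a formal consequence of the modular case.

The main external ingredients are Premet's theorem on sandwich elements \cite{PR1,PR2}, the
Borel--Tits theorem for Lie algebras of Premet and Stewart \cite{PSW}, and Strade's theorem on
modules of solvable Lie algebras \cite{SF}. The determinant in section $4$ is modelled on
Helmstetter's polynomial for left-symmetric algebras \cite{HEL}. The weight estimate applied to it
is of the kind used in \cite{AJ}, and the comparison of degrees of invariants is an algebraic
version of Onishchik's cohomological method \cite{ONI}.

\section{Post-Lie algebra structures}

All Lie algebras are finite-dimensional. Unless stated otherwise, the ground field $k$ is
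algebraically closed of characteristic $p>3$. A Lie algebra is {\it unimodular} if
$\tr\ad(x)=0$ for all its elements $x$.

\begin{defi}[\cite{BDV}]
Suppose that $\Lg=(V,[\,,])$ and $\Ln=(V,\{\,,\})$ are Lie algebras with the same underlying space.
A bilinear product $x\cdot y$ on $V$ is a {\it post-Lie algebra structure} on $(\Lg,\Ln)$ if
\begin{align*}
x\cdot y-y\cdot x & =[x,y]-\{x,y\},\\
[x,y]\cdot z & =x\cdot(y\cdot z)-y\cdot(x\cdot z),\\
x\cdot\{y,z\} & =\{x\cdot y,z\}+\{y,x\cdot z\}
\end{align*}
hold for all $x,y,z\in V$.
\end{defi}

A {\it classical simple} Lie algebra is the Lie algebra of a simply connected simple algebraic group
modulo its center. The exceptional types are included, and the center is nonzero only in type
$A_{mp-1}$. A {\it classical semisimple} Lie algebra $\Ln$ is a direct sum of classical simple ones.
Its {\it Coxeter number} $h$ is the largest Coxeter number of a simple ideal.
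If $G$ is the corresponding adjoint group, then $\Der(\Ln)=\Lie(G)$, and $\Ln=\ad(\Ln)$ is the ideal
generated by the root vectors. All derivations are inner unless $\Ln$ has an ideal of type
$A_{mp-1}$. For these facts see \cite{BLO} and \cite[Section 3.1]{PST}. We write $\rho$ for half the
sum of the positive roots, and number simple roots as in \cite{BOU}. When only one Lie bracket
is involved, we denote it by $[\,,]$.

The next two propositions come from \cite{BDV} and \cite[Section 2]{BD}.

\begin{prop}\label{homs}
Let $\Ln$ be classical semisimple, and let $(\Lg,\Ln)$ carry a post-Lie algebra structure.
Then there are homomorphisms $j_1,j_2\colon\Lg\ra\Der(\Ln)$ such that $j_1-j_2$ maps $\Lg$
bijectively onto $\Ln$.
\end{prop}

\begin{proof}
Put $L(x)(y)=x\cdot y$. By the last two axioms, $j_2=L$ is a homomorphism $\Lg\ra\Der(\Ln)$.
For $j_1=L+\ad_{\Ln}$ we get
\[
[j_1(x),j_1(y)]=L([x,y])+\ad_{\Ln}(x\cdot y-y\cdot x+\{x,y\})=j_1([x,y]).\qedhere
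\]
\end{proof}

\begin{prop}\label{dec}
Suppose that a Lie algebra $\Ln$ over any field is the direct vector space sum of two subalgebras
$\La$ and $\Lb$. Then $(a+b)\cdot y=-\{b,y\}$, for $a\in\La$ and $b\in\Lb$, is a post-Lie algebra
structure on $(\Lg,\Ln)$, where $\Lg$ is isomorphic to the direct Lie algebra sum $\La\oplus\Lb$.
\end{prop}

The verification in \cite{BD} does not depend on the field.

\section{Pairs $(\Lg,\Ln)$ with solvable $\Lg$}

We first bound the size of solvable subalgebras for which Lie's theorem fails. Let
$\CO_m=k[x_1,\ldots,x_m]/(x_1^p,\ldots,x_m^p)$.

\begin{lem}\label{mon}
Let $\La\subseteq\mathfrak{gl}(M)$ be solvable and irreducible. Then $M$ can be identified with some
$\CO_m$ in such a way that every element of $\La$ has the form $\phi+\de$, where $\phi$ is
multiplication by an element of $\CO_m$ and $\de\in\Der(\CO_m)$. If $m\ge1$, then
$\dim(\La)\le(m+1)p^m-1$.
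\end{lem}

\begin{proof}
The $p$-subalgebra generated by $\La$ is solvable, so we may take $\La$ restricted.
For $p>2$, every irreducible restricted module of a solvable restricted Lie algebra is induced from a
one-dimensional module of a $p$-subalgebra $\Lq$, see \cite[Section 5.8]{SF}. Applying this to $M^*$
gives $M\cong\Hom_{u(\Lq)}(u(\La),k_\chi)$ for a character $\chi$ of $\Lq$. This is a free module of
rank one over the algebra $\Hom_{u(\Lq)}(u(\La),k)\cong\CO_m$, where $m=\dim(\La/\Lq)$. The Lie
algebra $\La$ acts on this algebra by derivations, and the Leibniz rule holds on $M$. This proves the
first claim. The operators $\phi+\de$ form a Lie algebra of dimension $(m+1)p^m$, which is not
solvable for $m\ge1$.
\end{proof}

For a semisimple group $G$, we call a subalgebra of $\Lie(G)$ {\it $G$-irreducible} if it is not
contained in the Lie algebra of any proper parabolic subgroup.

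\begin{lem}\label{irr}
Let $G$ be a simple adjoint group with root system $\Phi$, not of type $E_8$ if $p=5$. Let
$\La\subseteq\Lie(G)$ be solvable and $G$-irreducible. Then $G=PGL_q$ with $q=p^m$, and
$\dim(\La)\le(m+1)q-2<|\Phi^+|$.
\end{lem}

\begin{proof}
If $G=PGL_q$, the preimage of $\La$ in $\mathfrak{gl}_q$ is solvable and irreducible. Lemma \ref{mon}
gives $q=p^m$ and the first inequality. The second one holds because $m+1\le(q-1)/2$.

In all other types $p$ is very good for $G$. In this case a subalgebra having a nonzero ideal of
nilpotent elements lies in a proper parabolic subalgebra, by \cite[Corollary 1.3]{PSW}.
So a nonzero abelian ideal of $\La$ contains an element $x$ which is not nilpotent.
Since $\ad(x)^2(\La)=0$, a high $[p]$-power of $x$ is a nonzero semisimple element centralizing
$\La$. As $p$ is very good, its centralizer is a proper Levi subalgebra. This is a contradiction.
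\end{proof}

The prime $5$ is bad for $E_8$, and this case takes two more lemmas. Here $\dim(G)=248$, and
Borel subalgebras have dimension $128$.

\begin{lem}\label{degen}
Let $G$ be of type $E_8$ and $p=5$. Let $\La\subseteq\Lie(G)$ be a solvable subalgebra, and
$J\subseteq\Lie(G)$ a subspace of dimension $j\le7$ whose centralizer in $\La$ has codimension $c$.
Then $\dim(\La)\le128-\binom{j+1}{2}+c$. If $\La+\Lb'=\Lie(G)$ for a Borel subalgebra $\Lb'$, then
$c\ge\binom j2$.
\end{lem}

\begin{proof}
Let $B=TU$ be a Borel subgroup, with Lie algebra $\Lb=\Lt\oplus\Lu$. Consider the triples
$(\La_0,K_0,J_0)$, where $\La_0$ is a solvable subalgebra of dimension $\dim(\La)$, $K_0$ is a
subspace of codimension $c$ in $\La_0$, and $J_0$ is a subspace of dimension $j$ with $[K_0,J_0]=0$.
They form a nonempty projective $G$-variety. By Borel's fixed point theorem there is a $B$-stable
triple. Then $\La_0+\Lb$ is a $T$-stable solvable subalgebra, so that $\La_0\subseteq\Lb$.

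In the second situation we choose $\Lb$ opposite to $\Lb'$. Taking components of highest degree with
respect to a regular dominant cocharacter, we obtain a triple with $\La_0\supseteq\Lu$. This
condition is closed and $B$-invariant. So we may impose it on the $B$-stable triple.

The space $J_0$ contains no simple root vector, as otherwise $j\ge29$. Hence it contains no nonzero
element of $\Lt$ and no negative root vector. So $J_0$ belongs to a set of positive roots which is
closed upwards. By the table of roots in \cite{BOU}, this set is a chain $\be_1,\ldots,\be_j$. Here
$\be_1$ is the highest root, and the successive differences are
$\al_8,\al_7,\al_6,\al_5,\al_4$, followed by $\al_2$ or $\al_3$. All $\be_r-\be_s$ with $r<s$ are
distinct positive roots, so the image of $\Lu$ in $\mathfrak{gl}(J_0)$ consists of all strictly
triangular matrices. The $\be_r$ are linearly independent on $\Lt$, because $\al_1$ has coefficient
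$2$ in $\be_1$. So the image of $\Lb$ consists of all triangular matrices. As $K_0$ acts trivially on
$J_0$, both claims follow.
\end{proof}

\begin{lem}\label{e8}
Let $G$ be of type $E_8$ and $p=5$, and let $\La\subseteq\Lie(G)$ be solvable and $G$-irreducible.
Then $\dim(\La)\le122$, and $\La+\Lb'\neq\Lie(G)$ for all Borel subalgebras $\Lb'$.
\end{lem}

\begin{proof}
We may assume that $\dim(\La)\ge120$. Let $I$ be a minimal ideal of $\La$. It is abelian, and
$\dim(I)=5^m$ with $m\le3$ by Lemma \ref{mon}.

{\it Case 1:} $m=0$, say $I=ke$. If $e$ is not nilpotent, then as above $\La$ centralizes a nonzero
semisimple element. The roots vanishing on this element form a closed subsystem. If its rank is less
than $8$, then $\La$ lies in a proper Levi subalgebra. Otherwise it spans a sublattice of index
divisible by $5$, so it has type $A_4+A_4$, and $\dim(\La)\le48$. Both cases are impossible.

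So $e$ is nilpotent, and its centralizer $\Lc$ in $\Lie(G)$ has dimension at least $119$. For such
nilpotent elements $\dim(\Lc)=\dim C_G(e)$. This is read off from the number of Jordan blocks of
$\ad(e)$, listed in \cite{UGA,STE}, and the dimensions of the centralizers in \cite{LS}. Since all
nonzero multiples of $e$ are conjugate, $\dim N_G(ke)=\dim(\Lc)+1$. Hence the normalizer of $ke$ in
$\Lie(G)$ is the Lie algebra of $N_G(ke)$. This group lies in the optimal parabolic subgroup of the
unstable vector $e$, see \cite{KEM}. So $\La$ is not $G$-irreducible, a contradiction.

{\it Case 2:} $m=1$. Take $J=I$ in Lemma \ref{degen}. By Lemma \ref{mon} we have
$c\le9<\binom52$. So $\dim(\La)\le122$ and $\La+\Lb'\ne\Lie(G)$.

{\it Case 3:} $m=2$. Identify $I^*$ with $\CO_2$ as in Lemma \ref{mon}, and let $\Lm$ be the maximal
ideal. The stabilizer $\La'$ of $\Lm$ has codimension at most $2$ in $\La$. By Lemma \ref{mon} it
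preserves a line in $\Lm/\Lm^2$, and we may assume that $x_2$ spans this line. Then $\La'$ preserves
the ideal $\Lj=x_2\Lm^2+\Lm^4$ of codimension $7$. Let $J\subseteq I$ be the annihilator of $\Lj$.
An element $\phi+\de$ of $\La'$ which maps $1,x_1,x_2$ into $\Lj$ maps all of $\CO_2$ into $\Lj$, and
so centralizes $J$. The images of $1,x_1,x_2$ lie in $\CO_2$, $\Lm$ and $kx_2+\Lm^2$ respectively.
So this amounts to at most $7+6+5$ linear conditions, and $c\le20<\binom72$. By Lemma \ref{degen}
we have $\dim(\La)\le120$ and $\La+\Lb'\ne\Lie(G)$.

{\it Case 4:} $m=3$. Lemma \ref{degen}, applied to the abelian algebra $I$ and a $7$-dimensional
subspace of $I$, gives $125\le100$. So this case does not occur.
\end{proof}

\begin{prop}\label{fact}
Let $\Ln$ be classical simple, and let $\La_1,\La_2$ be solvable subalgebras of $\Der(\Ln)=\Lie(G)$
with $\La_1+\La_2\supseteq\Ln$. Then each $\La_i$ lies in a Borel subalgebra.
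\end{prop}

\begin{proof}
Choose parabolic subgroups $Q_i$ which are minimal subject to $\La_i\subseteq\Lie(Q_i)$, and a
maximal torus $T\subseteq Q_1\cap Q_2$ with Lie algebra $\Lt$. Let $\Phi_i$ be the root system of the
Levi factor of $Q_i$ containing $T$, and $G_i$ the adjoint group of this Levi factor. The natural map
$\Lie(Q_i)\ra\Lie(G_i)$ is surjective with kernel $\Lu_i\oplus\Lz_i$. Here $\Lu_i$ is the Lie algebra
of the unipotent radical, and $\Lz_i\subseteq\Lt$. Let $\bar\La_i$ be the image of $\La_i$. By the
minimality of $Q_i$, the projection of $\bar\La_i$ to the Lie algebra of each simple factor $S$ of
$G_i$ is $S$-irreducible.

Suppose first that Lemma \ref{irr} applies to all these factors. Then
$\dim(\bar\La_i)\le|\Phi_i^+|$, with strict inequality unless $\Phi_i$ is empty. The space
$\Lie(G)/(\Lt+\Lu_1+\Lu_2)$ has dimension at least
\[
|\Phi|-\dim(\Lu_1)-\dim(\Lu_2)=|\Phi_1^+|+|\Phi_2^+|.
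\]
It is spanned by the images of $\La_1$ and $\La_2$, and these are quotients of $\bar\La_1$ and
$\bar\La_2$. Hence $\Phi_1$ and $\Phi_2$ are empty, as claimed.

It remains to exclude that $G$ has type $E_8$, $p=5$ and, say, $Q_1=G$. Then $\dim(\La_1)\le122$, and
$Q_2$ is not a Borel subgroup, by Lemma \ref{e8}. If $Q_2=G$, then also $\dim(\La_2)\le122$.
Otherwise Lemma \ref{irr} shows that $\Phi_2$ has type $A_4$ and that
$\dim(\La_2)\le110+4+8=122$. In both cases $\dim(\La_1+\La_2)<248$, a contradiction.
\end{proof}

\begin{thm}\label{solv}
Let $\Ln\ne0$ be a classical semisimple Lie algebra of characteristic $p>3$. If $\Lg$ is solvable and
unimodular, then the pair $(\Lg,\Ln)$ admits no post-Lie algebra structure.
\end{thm}

\begin{proof}
Suppose that a structure exists with $\Lg$ solvable, and take $j_1,j_2$ from Proposition \ref{homs}.
Applying Proposition \ref{fact} to each simple ideal, we find Borel subalgebras
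$\Lb_i\supseteq j_i(\Lg)$ of $\Lie(G)$. Their Borel subgroups share a maximal torus, with Lie algebra
$\Lt$. Since $\Lb_1+\Lb_2\supseteq\Ln$, they are opposite: $\Lb_1=\Lt\oplus\Lu^+$ and
$\Lb_2=\Lt\oplus\Lu^-$.

We finish with the trace computation of \cite{BD}. Let $\pi\colon\Lg\ra\Lu^+\oplus\Lu^-$ send $y$ to
the $\Lu^+$-component of $j_1(y)$ and the $\Lu^-$-component of $j_2(y)$. It is surjective, because
$j_1-j_2$ maps onto $\Ln$. Fix a simple root $\al$ with coroot $h_\al\in\Ln\cap\Lt$, and choose
$x\in\Lg$ with $(j_1-j_2)(x)=h_\al$. Then $t_i=j_i(x)$ lies in $\Lt$ for $i=1,2$. Since $(j_1,j_2)$
is injective, $\ad_{\Lg}(x)$ vanishes on $\ker(\pi)$. On $\Lg/\ker(\pi)\cong\Lu^+\oplus\Lu^-$ it acts
as $(\ad(t_1),\ad(t_2))$. Therefore
\[
\tr\ad_{\Lg}(x)=2\rho(t_1)-2\rho(t_2)=2\rho(h_\al)=2\neq0.\qedhere
\]
\end{proof}

By extension of scalars, the theorem also holds for forms of $\Ln$ over arbitrary fields of
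characteristic $p>3$. The following examples show the need for restrictions on $p$ and on $\Ln$.

\begin{ex}
For $p=2$ the simple Lie algebra $\Ln=\Lsl_3$ has a unimodular Borel subalgebra $\Lb$, because
$2\rho$ vanishes on $\Lt$. Proposition \ref{dec} yields a structure with the solvable unimodular Lie
algebra $\Lg\cong\Lb\oplus\Lu^-$.
\end{ex}

\begin{ex}
For $p>3$ the Lie algebra $\Ln=(\Lsl_2\otimes\CO_1)\rtimes k\partial$, with $\partial=d/dx_1$, is
semisimple but not classical. Write $\Lsl_2=\Lb\oplus\Lu^-$. Then $\Ln$ is the direct vector space sum
of the solvable subalgebras $(\Lb\otimes\CO_1)\rtimes k\partial$ and $\Lu^-\otimes\CO_1$. Both are
unimodular, since multiplication by $\phi$ on $\CO_1$ has trace $p\,\phi(0)=0$. Again
Proposition \ref{dec} gives a structure with $\Lg$ solvable and unimodular.
\end{ex}

\section{Pairs $(\Lg,\Ln)$ with unimodular $\Lg$}

In this section $\Ln$ is classical semisimple and $p>h$. Then $\Der(\Ln)=\Ln=\Lie(N)$ for a simply
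connected group $N$. We put $D=N\times N$ and $\Ld=\Ln\oplus\Ln$. A cocharacter $\la$ of $D$ defines
a grading $\Ld=\bigoplus\Ld_i$, and we write $\Ld_{\ge i}$ for the sum of the components of degree at
least $i$. The same notation is used for the Lie algebra $\Lh$ of a Levi subgroup $H$ of $D$, if $\la$
is a cocharacter of $H$. The prime $p$ is very good for every such $H$, so the following standard facts
apply.

\begin{itemize}
\item[(A)] We have $\Lh=\Lz\oplus\Lh'$, where the center $\Lz$ consists of semisimple elements, and
$\Lh'=[\Lh,\Lh]$ is a $p$-subalgebra. The centralizer of a semisimple element of $\Lh$ has the form
$\Lh_0$ for a cocharacter of $H$. See \cite{JAN}.
\item[(B)] A nonzero nilpotent $e\in\Lh$ has an associated cocharacter. For its grading we have
$e\in\Lh_2$, the centralizer of $e$ lies in $\Lh_{\ge0}$, and $\Lh_i=0$ for $|i|>2h-2$. In particular
$e^{[p]}=0$. There is an $f\in\Lh_{-2}$ such that $[e,f]$ acts on $\Lh_i$ as the scalar $i$. See
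\cite{PR3,JAN,MCN}.
\item[(C)] Let $\Lt$ be the Lie algebra of a maximal torus of $N$, and $W$ the Weyl group. Restriction
gives $k[\Ln]^N\cong k[\Lt]^W$, so invariants separate the semisimple conjugacy classes. This is a
polynomial algebra whose generators have the same degrees $d_i$ as in characteristic zero. Thus
$2\le d_i\le h$ and $\sum(2d_i-1)=\dim(\Ln)$, and each simple ideal contributes exactly one generator
of degree $2$. See \cite{DEM,JAN}.
\end{itemize}

It follows from (B) that a subalgebra of $\Lh$ consisting of nilpotent elements lies in the
nilpotent part $\Lu$ of a Borel subalgebra $\Lt\oplus\Lu$ of $\Lh$. Indeed, by Engel's theorem a
nonzero such subalgebra has a central element $e\ne0$. So it lies in $\Lh_{\ge0}$, and induction
applies to its image in $\Lh_0$.

\begin{lem}\label{sl2}
In the situation of {\rm(B)}, $\ad(e)$ is injective on $\Lh_i$ for $i\le-1$, and $\ad(e)^2$ is
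injective on $\Lh_i$ for $i\le-2$.
\end{lem}

\begin{proof}
Everything except the injectivity of $\ad(e)^2$ on $\Lh_{-2}$ is contained in (B). For the latter it
suffices to consider a composition factor $M$ of the graded $\Lsl_2$-module $\bigoplus\Lh_{2i}$ with
$M_{-2}\ne0$. Let $v\ne0$ be a vector of top degree $m$. Then $M$ has a basis $v_i=f^iv$,
$0\le i\le r$, and $ev_i=i(m-i+1)v_{i-1}$. These coefficients are nonzero for $1\le i\le r$, by
simplicity, and $(r+1)(m-r)=0$ in $k$. Hence $r<p$ and $r\equiv m\bmod p$.

If $m\ge2$, then $e^2$ is injective on $M_{-2}$. If $m=0$, then $r=0$, contradicting $M_{-2}\ne0$. If
$m=-2$, then $r=p-2$, and $v_r$ has degree $2-2p$. This is impossible, since $2h-2<2p-2$.
\end{proof}

\begin{lem}\label{det}
Let $\Lg$ be unimodular, and let $j_1,j_2\colon\Lg\ra\Ln$ be homomorphisms with $j_1-j_2$ bijective.
Then the function $\Delta(u)=\det(j_1-\Ad(u)j_2)$ on $N$, computed in fixed bases, is a nonzero
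constant.
\end{lem}

\begin{proof}
We have $\Delta(1)\ne0$. Let $\Delta(u)\ne0$, and put $j=\Ad(u)j_2$ and $A=j_1-j$. Since $j_1$ and
$j$ are homomorphisms, $A[x,y]=\{j_1x,Ay\}+\{Ax,jy\}$. Taking traces in $y$ gives
\[
\tr\bigl(A^{-1}\ad_{\Ln}(Ax)\,j\bigr)=\tr\ad_{\Lg}(x)-\tr\ad_{\Ln}(j_1x)=0
\]
for all $x\in\Lg$. The left side, multiplied by $-\Delta(u)$, is the derivative of $\Delta$ at $u$
along the right invariant vector field of $Ax$. So $d\Delta$ vanishes on a dense open set, and hence
on $N$.

Let $T$ be a maximal torus of $N$. Expanding the determinant in a basis of weight vectors of $\Ln$,
we see that $\Delta_{\mid T}$ is a linear combination of characters $\mu$ which are sums of distinct
roots. Since $d\Delta=0$, each $\mu$ which occurs has the form $p\nu$ for a weight $\nu$.

We claim that $\mu=0$. The set of sums of distinct roots is $W$-stable, so we may take $\nu$ dominant.
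If $\nu\ne0$, we pass to a simple factor on which $\nu$ is nonzero. Let $\ga$ be the highest root of
its dual root system. Then
\[
p\langle\nu,\ga\rangle=\langle\mu,\ga\rangle\le\langle2\rho,\ga\rangle\le2(h-1)<2p.
\]
So $\langle\nu,\ga\rangle=1$. Thus $\nu$ is minuscule and does not lie in the root lattice. But
$p\nu$ does, and $p$ is prime to the index of the root lattice in the weight lattice. This
contradiction proves the claim.

Hence $\Delta$ equals $\Delta(1)$ on every maximal torus, and the union of these is dense in $N$.
\end{proof}

Let $n=\dim(\Ln)$. Denote by $\CX$ the set of $n$-dimensional subalgebras $\Lg\subseteq\Ld$ for which
$\det(j_1-\Ad(u)j_2)$ is a nonzero constant, where $j_1,j_2\colon\Lg\ra\Ln$ are the two projections.
Let $\omega\in\Lambda^n(\Ld^*)$ be the pull-back of a volume form of $\Ln$ under $(a,b)\mapsto a-b$,
and let $v$ span $\Lambda^n(\Lg)$. Since $\det\Ad(u)=1$, we have $\Lg\in\CX$ if and only if
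$\sigma\mapsto\omega(\sigma v)$ is a nonzero constant on $D$.

For a cocharacter $\la$ of $D$, let $\Lg_i$ be the image of $\Lg\cap\Ld_{\ge i}$ in $\Ld_i$. Then
$\gr(\Lg)=\bigoplus\Lg_i$ is a subalgebra of $\Ld$ of dimension $n$. We put
$w(\Lg,\la)=\sum i\dim(\Lg_i)$.

\begin{lem}\label{weight}
For $\Lg\in\CX$ we have $w(\Lg,\la)\le0$. If $w(\Lg,\la)=0$, then $\gr(\Lg)\in\CX$.
\end{lem}

\begin{proof}
Let $w=w(\Lg,\la)$. Then $\la(t)v=t^wv_0+\cdots$, where $v_0$ spans $\Lambda^n(\gr(\Lg))$ and the
remaining terms have higher degree in $t$. For all $\sigma\in D$ and all $t\ne0$ we have
$\omega(\sigma\la(t)v)=\omega(v)\ne0$. So $w\le0$, and $w=0$ implies $\omega(\sigma v_0)=\omega(v)$.
\end{proof}

\begin{lem}\label{inv}
Let $\Lg\in\CX$. Suppose that $\Lg=Z(\Lg)\oplus\Ls$, where $\Ls$ is zero or classical semisimple with
Coxeter number less than $p$. Let $\Lt_0$ be the standard Cartan subalgebra of $\Ls$, and suppose that
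$\Lt=Z(\Lg)\oplus\Lt_0$ consists of semisimple elements of $\Ld$. Then $\Lg\cong\Ln$.
\end{lem}

\begin{proof}
Let $P_1,\ldots,P_\ell$ be basic invariants of $\Ln$, of degrees $d_1\ge\cdots\ge d_\ell$, each of
them defined on a single simple ideal. The polynomials
\[
F_i=P_i\circ j_1-P_i\circ j_2
\]
on $\Lg$ are annihilated by $\Lg$. We show that their restrictions to $\Lt$ are invariant under the
Weyl group $W_0$ of $\Ls$. For a root $\be$ of $\Ls$, consider the subalgebra
$\Lt+ke_\be+ke_{-\be}=\ker(\be)\oplus\Lsl_2$. The polynomials of degree $d_i<p$ on it form an
$SL_2$-module whose weights are even and of absolute value less than $2p$. Those annihilated by
$\Lsl_2$ form a submodule whose weights are divisible by $p$, and hence are zero. So $SL_2$ acts
trivially on this submodule, and $F_{i\mid\Lt}$ is invariant under the reflection in $\be$.

If all $F_i$ vanish at $x\in\Lt$, then $j_1(x)=\Ad(u)j_2(x)$ for some $u\in N$, by (C). Since
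$\Lg\in\CX$, this implies $x=0$.

By (C) applied to $\Ls$, the algebra $k[\Lt]^{W_0}$ has free generators of degrees
$d_1'\ge\cdots\ge d_r'$ with $\sum(2d_i'-1)=\dim(\Lg)$. Here the degree $1$ occurs $\dim Z(\Lg)$ times.
Fix an integer $c$. The generators of degree less than $c$ define a cone in $\Lt$ of dimension at
least $\#\{i\mid d_i'\ge c\}$. The $F_i$ of degree less than $c$ vanish on this cone, and the other
$F_i$ have no common nonzero root on it. So
\[
\#\{i\mid d_i'\ge c\}\le\#\{i\mid d_i\ge c\}.
\]
This shows that $r\le\ell$ and $d_i'\le d_i$. Since $\dim(\Lg)=\dim(\Ln)$, we obtain $r=\ell$ and
$d_i'=d_i$ for all $i$. In particular $Z(\Lg)=0$, and $\Lg$ and $\Ln$ have the same number of simple
ideals. We call them $\Ls_1,\ldots,\Ls_m$ and $\Ln_1,\ldots,\Ln_m$.

The $F_{i\mid\Lt}$ form a homogeneous system of parameters, so they are algebraically independent.
Comparing Hilbert series, we see that they generate $k[\Lt]^{W_0}$. The part of degree $2$ of this
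algebra therefore has two bases. One consists of the quadratic invariants of the $\Ls_a$, and the other
of the quadratic $F_{i\mid\Lt}$, one for each $\Ln_b$. Some term in the determinant of the base change
is nonzero. So there is a permutation $\tau$ such that the quadratic $F_i$ belonging to
$\Ln_{\tau(a)}$ is nonzero on $\Ls_a$, for every $a$. Then $j_1$ or $j_2$ induces a nonzero, hence
injective, homomorphism $\Ls_a\ra\Ln_{\tau(a)}$. As $\dim(\Lg)=\dim(\Ln)$, all these maps are
isomorphisms.
\end{proof}

A {\it sandwich element} of a Lie algebra is an element $x$ with $\ad(x)^2=0$. We use the following
theorem, see \cite{PR1,PR2} and \cite[Section 3.1]{PST}.

\begin{thm}[Premet]\label{prem}
Let $p>3$, and let $\Ls\ne0$ be a Lie algebra without nonzero sandwich elements. Then
$\ad(\Ls_0)\subseteq\Ls\subseteq\Der(\Ls_0)$ for a classical semisimple Lie algebra $\Ls_0$.
\end{thm}

\begin{thm}\label{rigid}
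Let $\Ln$ be classical semisimple with Coxeter number $h$, and let $p>\max(h,3)$. If $\Lg$ is
unimodular and $(\Lg,\Ln)$ admits a post-Lie algebra structure, then $\Lg\cong\Ln$.
\end{thm}

\begin{proof}
By Proposition \ref{homs} and Lemma \ref{det}, the map $(j_1,j_2)$ identifies $\Lg$ with a member of
$\CX$. We show that $\Lg\cong\Ln$ for every $\Lg\in\CX$ whose center has the largest dimension occurring
in $\CX$. It then follows that this dimension is zero, so that the conclusion holds for all members of
$\CX$.

Choose a Levi subgroup $H$ of $D$ of minimal dimension such that $\Lh$ contains a member of $\CX$
isomorphic to $\Lg$. We replace $\Lg$ by this member, and denote by $\Ls$ its projection to $\Lh'$.

{\it Step 1: The centralizer of $\Lg$ in $\Lh$ is $\Lz$.} Let $\la$ be a cocharacter of $H$ with
$\Lg\subseteq\Lh_{\ge0}$. By Lemma \ref{weight} we have $w(\Lg,\la)=0$, and $\gr(\Lg)=\Lg_0$ belongs
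to $\CX$. It is the image of $\Lg$ under the homomorphism $\Lh_{\ge0}\ra\Lh_0$, and so is isomorphic
to $\Lg$. The minimality of $H$ gives $\Lh_0=\Lh$. By (A) and (B), it follows that $\Lg$ is centralized
neither by a semisimple element outside $\Lz$ nor by a nonzero nilpotent element of $\Lh$. The claim
follows from the Jordan decomposition. In particular $Z(\Lg)=\Lg\cap\Lz$, and the centralizer of $\Ls$
in $\Lh'$ is zero.

{\it Step 2: $\Ls$ has no nonzero sandwich element.} Suppose that $e$ is one. Then $e^{[p]}$
centralizes $\Ls$, so that $e^{[p]}=0$. Let $\la$ be a cocharacter of $H$ associated with $e$, and
choose $z\in\Lz$ with $z+e\in\Lg$. Then $[e,\Lg]\subseteq\Lg$ and $\ad(e)^2(\Lg)=0$. Passing to
components of lowest degree, we get $[e,\Lg_i]\subseteq\Lg_{i+2}$ and $\ad(e)^2(\Lg_i)=0$.
Lemma \ref{sl2} now gives $\Lg_i=0$ for $i\le-2$, and $\dim(\Lg_{-1})\le\dim(\Lg_1)$. Hence
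\[
w(\Lg,\la)\ge2\dim(\Lg_2).
\]
By Lemma \ref{weight} we have $\Lg_2=0$ and $\gr(\Lg)\in\CX$. So $e\notin\Lg$, and therefore
$z\notin\Lg$. But $\Lg_0$ contains both $Z(\Lg)$ and $z$, and these are central in $\Lh$. So the center
of $\gr(\Lg)$ is larger than that of $\Lg$, contrary to the choice of $\Lg$.

{\it Step 3: Lemma \ref{inv} applies.} This is clear if $\Ls=0$. Otherwise, by Theorem \ref{prem},
$\Ls$ has a classical semisimple ideal $\Ls_0$ whose centralizer in $\Ls$ is zero. For $y\in\Ls_0$, let
$y'$ be the difference between the $[p]$-th powers of $y$ in $\Lh'$ and in $\Ls_0$. Then $y'$
normalizes $\Ls$ and centralizes $\Ls_0$. So $[y',\Ls]$ is a subspace of $\Ls$ centralizing $\Ls_0$.
Hence $[y',\Ls]=0$, and $y'=0$ by Step 1. Thus the two $p$-structures agree on $\Ls_0$.

Consequently the standard Cartan subalgebra of $\Ls_0$ consists of semisimple elements of $\Ld$, and
the span $\Lu_0$ of the positive root vectors of $\Ls_0$ consists of nilpotent elements. So $\Lu_0$ lies
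in the nilpotent part of a Borel subalgebra of $\Ld$, which has nilpotency class $h-1$. Since $p>3$,
the class of $\Lu_0$ is $h_0-1$, where $h_0$ is the Coxeter number of $\Ls_0$. Therefore $h_0\le h<p$.
Then all derivations of $\Ls_0$ are inner, and $\Ls=\Ls_0$. It follows that
$\Ls=[\Ls,\Ls]=[\Lg,\Lg]\subseteq\Lg$, so that $\Lg=Z(\Lg)\oplus\Ls$ with $Z(\Lg)\subseteq\Lz$.
Now Lemma \ref{inv} gives $\Lg\cong\Ln$.
\end{proof}

Together with Proposition \ref{dec} this yields a result on factorizations.

\begin{cor}
Let $\Ln$ be classical semisimple and $p>\max(h,3)$. If $\Ln$ is the direct vector space sum of two
nonzero unimodular subalgebras $\La$ and $\Lb$, then both are classical semisimple, and $\Ln$ is
isomorphic to the direct Lie algebra sum $\La\oplus\Lb$.
\end{cor}

\section{Pairs $(\Lg,\Ln)$ in small characteristic}

In characteristic zero, proper parabolic subalgebras are never unimodular. We show that unimodular ones
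appear as soon as $p\le h$.

\begin{prop}\label{par}
Let $\Ln$ be classical simple with Coxeter number $h$, and let $3<p\le h$. Then $\Ln$ has a proper
parabolic subalgebra which is unimodular.
\end{prop}

\begin{proof}
Let $S$ be a nonempty set of simple roots, and let $\Lq$ be the standard parabolic subalgebra whose
Levi factor has the remaining simple roots. Denote by $2\rho'$ the sum of the positive roots of this
Levi factor. The linear form $\tr\ad_{\Lq}$ vanishes on root vectors and on $h_\al$ for simple
$\al\notin S$. For $\al\in S$ its value on $h_\al$ is
\[
c_\al=2-\langle2\rho',\al^\vee\rangle.
\]
So we need a set $S$ with $p\mid c_\al$ for all $\al\in S$.

In type $A_{h-1}$, let $r$ be the remainder of $h$ modulo $p$. If $r=0$, take $S=\{\al_1\}$, with value
$h$. Otherwise $2r<h$, and we take $S=\{\al_r,\al_{h-r}\}$. Both values are then $h-r$.

In type $B_\ell$, the set $S=\{\al_i\}$ gives $2\ell-i$ for $i<\ell$, and $2\ell$ for $i=\ell$. In type
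$C_\ell$ it gives $2\ell+1-i$. In both types the values are $\ell+1,\ldots,2\ell$, and one of them is
divisible by $p$, since $p\le h=2\ell$.

In type $D_\ell$, the set $S=\{\al_i\}$ with $i\le\ell-2$ gives $2\ell-1-i$, and
$S=\{\al_{\ell-1},\al_\ell\}$ gives $\ell$ twice. One of the numbers $\ell,\ldots,2\ell-2$ is divisible
by $p$, since $p\le h=2\ell-2$.

For the exceptional types we list the indices of $S$, followed by the common value of the $c_\al$.
\[
\begin{array}{c|c|l}
 & h & \\ \hline
G_2 & 6 & \{1\}\colon 5\\
F_4 & 12 & \{2\}\colon 5,\quad \{3\}\colon 7,\quad \{4\}\colon 11\\
E_6 & 12 & \{3,5\}\colon 5,\quad \{4\}\colon 7,\quad \{2\}\colon 11\\
E_7 & 18 & \{5\}\colon 10,\quad \{2\}\colon 14,\quad \{3\}\colon 11,\quad \{6\}\colon 13,\quad
\{1\}\colon 17\\
E_8 & 30 & \{4,5\}\colon 5,\quad \{6\}\colon 14,\quad \{5\}\colon 11,\quad \{3\}\colon 13,\\
 & & \{2\}\colon 17,\quad \{7\}\colon 19,\quad \{1\}\colon 23,\quad \{8\}\colon 29
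\end{array}
\]
In each type, every prime with $3<p\le h$ divides one of the listed values.
\end{proof}

\begin{thm}\label{main}
Let $\Ln$ be a classical semisimple Lie algebra with Coxeter number $h$, over an algebraically closed
field of characteristic $p\ne2,3$. The following statements are equivalent.
\begin{itemize}
\item[(a)] Every unimodular Lie algebra $\Lg$ for which $(\Lg,\Ln)$ admits a post-Lie algebra structure
is isomorphic to $\Ln$.
\item[(b)] Either $p=0$ or $p>h$.
\end{itemize}
\end{thm}

\begin{proof}
For $p>h$, statement (a) is Theorem \ref{rigid}. For a fixed root system and a Chevalley basis, (a) is
a first-order sentence about the field. It holds in algebraically closed fields of all large
characteristics, and hence in those of characteristic zero.

Now let $3<p\le h$. Apply Proposition \ref{par} to a simple ideal with Coxeter number $h$, and add the
other simple ideals. This gives a proper unimodular parabolic subalgebra $\Lq$ of $\Ln$. The span
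$\Lu^-$ of the root vectors outside $\Lq$ is a nonzero nilpotent subalgebra complementary to $\Lq$. By
Proposition \ref{dec} there is a post-Lie algebra structure with $\Lg\cong\Lq\oplus\Lu^-$. This Lie
algebra is unimodular and has a nonzero nilpotent ideal, so (a) fails.
\end{proof}

\begin{rem}
The hypothesis $p>h$ does not suffice if the roles of $\Lg$ and $\Ln$ are exchanged. Let $p=5$, and let
$\Ln$ be the Virasoro algebra, with basis $e_i$ for $i\in\mathbb{Z}/5$ and a central element $z$, and
brackets
\[
\{e_i,e_j\}=(j-i)e_{i+j}+\de_{i+j,0}(i^3-i)z.
\]
It is the direct vector space sum of the subalgebras $\langle e_{-1},e_0,e_1\rangle$ and
$\langle e_{-2},e_0+z,e_2\rangle$, both isomorphic to $\Lsl_2$. By Proposition \ref{dec} there is a
post-Lie algebra structure with $\Lg\cong\Lsl_2\oplus\Lsl_2$, although $\Ln$ is not semisimple. So the
rigidity theorem of \cite{BDM1} for semisimple $\Lg$ does not carry over to all $p>\max(h,3)$.
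\end{rem}

\end{document}
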